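# Correlations in a Confined Gas of Spin-Polarized Fermions beyond the Harmonic Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $N$ spin-polarized fermions in a smooth trap in $d\ge3$ dimensions, with a smooth mean-field interaction of either sign, the density and all correlation functions of the exact ground state are determined pointwise. If the Thomas–Fermi minimum is stable, they equal determinants of the local Fermi-sea kernel up to a uniform error of order $N^{-1/d}$, and they obey Wick's rule up to order $N^{-2/d}$. Both exponents are attained in three dimensions, and no shell closure is required. The proof uses a recurrence relation for the amplitudes to add or remove a particle away from the Fermi level. The most probable pair distance follows explicitly; in three dimensions it decreases as $N^{-1/18}$ in oscillator units.

## I. Introduction

Brosens, Devreese and Lemmens [1] calculated the density and the pair correlation function of trapped spin-polarized fermions in closed shells, with harmonic confinement and harmonic interaction. They observed that the most probable pair distance shrinks as particles are added, and they pointed to more realistic potentials as the next step. Their solution relies on a reduction to independent oscillators, which is lost when either potential is changed.

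Much has since been learned about the ideal trapped gas [2,3], for which pointwise asymptotics with sharp remainder are known in general smooth traps [4,5]. Interactions in a harmonic trap have been treated to first order [6]. In the mean-field limit, Fournais, Lewin and Solovej [7] proved weak convergence to Thomas–Fermi theory, and Cárdenas [8] obtained norm convergence and rates for the one-particle density matrix. Local Weyl laws are known in the Hartree and Hartree–Fock approximations [9], and the correlation energy is known on a torus [10]. Several of these works allow rougher potentials than we do. To our knowledge, none controls the correlation functions of the exact trapped, interacting ground state at given points.

The model considered here is

$$H_N=\sum_{j=1}^N\Big(-\frac{\hbar^2}{2}\Delta_j+V(x_j)\Big)+\frac1N\sum_{i<j}W(x_i-x_j),\qquad \hbar=N^{-1/d},\tag{1.1}$$

on antisymmetric functions of $x_j\in\mathbb R^d$, $d\ge3$, with the two-body potential

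$$W(x)=-\frac\gamma2|x|^2+v(x),\qquad v(x)=\int\cos(q\cdot x)\,\nu(dq).\tag{1.2}$$

The signed measure $\nu$ has finite absolute moments of all orders, so any real even Schwartz function $v$ is allowed. The trap $V$ is smooth, its derivatives of order two and higher are bounded, and both $V$ and $V-\gamma|x|^2/2$ exceed $c|x|^2-C$.

The Thomas–Fermi functional on probability densities is

$$\mathcal E(\rho)=c_d\int\rho^{1+2/d}+\int V\rho+\frac12\iint W(x-y)\rho(x)\rho(y)\,dx\,dy,$$

with $c_d=2\pi^2d\,\omega_d^{-2/d}/(d+2)$ and $\omega_d$ the volume of the unit ball. We assume that it has a stable minimizer $\rho_0$: for some $c_0>0$ and all $\rho$,

$$\mathcal E(\rho)-\mathcal E(\rho_0)\ge c_0\left(|\gamma|\Big|\int x(\rho-\rho_0)\Big|^2+\int\Big|\int e^{iq\cdot x}(\rho-\rho_0)\Big|^2|\nu|(dq)\right).\tag{1.3}$$

If $\gamma\ge0$ and $\nu\ge0$, convexity gives (1.3) with $c_0=1/2$ at any coupling strength. The model of [1] is the case $V=\Omega^2|x|^2/2$, $v=0$, $\gamma=\Omega^2-w^2$, where $w>0$ is the internal frequency. It satisfies (1.3) for both signs of $\gamma$, because displacing a centered density by $R$ costs exactly $\Omega^2|R|^2/2$.

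The mean field is $U=V+W*\rho_0$. With $\mu$ the Thomas–Fermi chemical potential, put

$$p_F=\sqrt{2(\mu-U)_+},\qquad \kappa(p,u)=\int_{|\xi|\le p}\frac{e^{i\xi\cdot u}\,d\xi}{(2\pi)^d}=\Big(\frac{p}{2\pi|u|}\Big)^{d/2}J_{d/2}(p|u|),\tag{1.4}$$

so that $\rho_0=\kappa(p_F,0)$. The density matrices are

$$\Gamma_k=\langle a^\dagger(y_1)\cdots a^\dagger(y_k)\,a(x_k)\cdots a(x_1)\rangle.$$

The main result is the following. *For each $k$ and all sufficiently large $N$, every ground state of (1.1) satisfies, at all points $x_i,y_j\in\mathbb R^d$,*

$$\left|N^{-k}\Gamma_k-\det\left[\kappa\Big(p_F\big(\tfrac{x_i+y_j}2\big),\tfrac{x_i-y_j}\hbar\Big)\right]\right|\le C_kN^{-1/d},\tag{1.5}$$

$$\left|N^{-k}\Gamma_k-\det\left[N^{-1}\Gamma_1(x_i,y_j)\right]\right|\le C_kN^{-2/d}.\tag{1.6}$$

The interacting gas thus has the same order of error as the ideal gas [4], including at the edge of the cloud and in degenerate ground states.

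Section II shows that particles and holes are concentrated within an energy of order $\hbar$ of the Fermi level. Section III derives (1.5) and (1.6) and checks their sharpness. Section IV treats the pair correlation function and its maximum, and Section V discusses the results. Two longer calculations are placed in the appendices.

## II. Fermions in the mean field

This section develops the estimates on which both correlation functions rest. Throughout, $N$ is large, $c,C>0$ are independent of $N$ and of the ground state, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

### A. The one-particle problem

Let

$$h=-\tfrac12\hbar^2\Delta+U,\qquad \Pi_\lambda=1(h\le\lambda),\qquad \Lambda_\lambda=\langle(h-\lambda)/\hbar\rangle.$$

The subscript is omitted when $\lambda=\mu$. For $\lambda$ in a bounded set, a suitable $R_0$ and every $m$,

$$\Pi_\lambda(x,y)=N\kappa\Big(\sqrt{2\big(\lambda-U(\tfrac{x+y}2)\big)_+},\tfrac{x-y}\hbar\Big)+O(N\hbar),\tag{2.1}$$

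$$\Pi_\lambda(x,x)\le C_m(\hbar/|x|)^m\qquad(|x|\ge R_0),\tag{2.2}$$

$$\sup_x\Lambda_\lambda^{-d-1}(x,x)+\operatorname{Tr}\Lambda_\lambda^{-d-1}\le CN\hbar.\tag{2.3}$$

These estimates are of a known type [4,5,12]. The uniform versions needed here are derived in Appendix A. We also use the standard elliptic bound [13]

$$\|\langle x\rangle^j(\hbar\nabla)^\beta(h+C)^{-m}\|\le C_m\qquad(j+|\beta|\le2m).\tag{2.4}$$

Integrating (2.1) and (2.2) gives

$$\operatorname{Tr}\Pi_\lambda=N\mathcal N(\lambda)+O(N\hbar),\qquad \mathcal N(\lambda)=\frac{\int(\lambda-U)_+^{d/2}}{\int(\mu-U)_+^{d/2}},\tag{2.5}$$

where $\mathcal N(\mu)=1$ and $\mathcal N'(\mu)>0$.

### B. The fluctuations of the mean field

Let $f_\alpha$ run through the functions $\cos(q\cdot x)$ and $\sin(q\cdot x)$, each with weight $\nu(dq)$, and the $d$ coordinates, each with weight $\gamma$. Call the resulting signed measure $\sigma$. For real functions $z_\alpha$ write

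$$Q(z)=\frac12\int z_\alpha^2\,d\sigma,\qquad \|z\|^2=\int z_\alpha^2\,d|\sigma|.$$

For $N'\in\{N-1,N,N+1\}$ particles define

$$H=\sum_{j=1}^{N'}h_j+NQ(\delta),\qquad \delta_\alpha=\frac1N\sum_{j=1}^{N'}f_\alpha(x_j)-\int f_\alpha\rho_0,\tag{2.6}$$

and let $E(N')$ be the ground state energy. For $N'=N$, the operator $H$ differs from $H_N$ by a constant.

Let $D$ denote multiplication by $\|\delta\|$. In Appendix B it is shown that (1.3) implies, in each of the three sectors,

$$D^2\le C\Big(\frac{H-E(N')}N+\hbar^2\Big).\tag{2.7}$$

### C. The recurrence relation for particles and holes

Comparing a ground state with states having one particle more or less is a familiar way to bound occupation numbers; see Lapa [11]. Here the comparison is made in operator norm and iterated over energy scales.

Let $\Phi$ be a normalized ground state with $N'$ particles, and let $|\lambda-\mu|\le1$. Two cases are treated together.

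*Removal.* Suppose $N'\in\{N,N+1\}$ and $\lambda\ge E(N')-E(N'-1)$. Set
$$T\psi=a(\bar\psi)\Phi,\qquad G=h-\lambda,\qquad A=H-E(N')+\lambda.$$

*Addition.* Suppose $N'\in\{N-1,N\}$ and $\lambda\le E(N'+1)-E(N')$. Set
$$T\psi=a^\dagger(\psi)\Phi,\qquad G=\lambda-h,\qquad A=H-E(N')-\lambda.$$

The linear map $T$ takes one-particle functions to states with $N'\mp1$ particles, and $\|T\|\le1$ by the anticommutation relations. On that sector $A\ge H-E(N'\mp1)\ge0$. Hence (2.7) gives

$$\|De^{-tA}\|\le C\big(\hbar+(Nt)^{-1/2}\big).\tag{2.8}$$

Adding a particle at $x$ raises $\delta_\alpha$ by $f_\alpha(x)/N$. Commuting $H$ with $a$ or $a^\dagger$ therefore yields the exact identity

$$AT+TG=\mp\int\delta_\alpha Tf_\alpha\,d\sigma-\frac{Tb}{2N},\qquad b=\int f_\alpha^2\,d\sigma=v(0)+\gamma|x|^2,\tag{2.9}$$

with the upper sign for removal. There is no domain problem, since $\Phi$ and the eigenfunctions of $h$ are Schwartz functions.

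For $j\ge0$ put $s=2^j$, $P_j=1(\hbar s\le G<2\hbar s)$ and $t_j=\|TP_j\|$. The usual integral solution of a Sylvester equation [14] reads

$$TP_j=\int_0^\infty e^{-tA}(AT+TG)P_je^{-tG}\,dt.$$

Insert (2.9), apply the Cauchy–Schwarz inequality in $\alpha$, and use (2.8). Since $N\hbar\ge1$,

$$t_j\le Cs^{-1/2}\Big(\int\|Tf_\alpha P_j\|^2\,d|\sigma|\Big)^{1/2}+\frac{\|TbP_j\|}{2N\hbar s}.\tag{2.10}$$

Next, let $f$ be $f_\alpha$ or $b$, and let $j\ge1$. The complement of $P_{j-1}+P_j+P_{j+1}$ consists of two spectral half-lines, each at distance at least $\hbar s/2$ from the interval of $P_j$. If $P$ projects on either of them, the same integral formula gives

$$\|PXP_j\|\le\frac2{\hbar s}\|P[h,X]P_j\|.$$

We apply this $2m$ times, starting from $X=f$. Count both $x$ and $\hbar\nabla$ as having degree one. Each commutator with $h$ supplies a factor $\hbar$, raises the degree by at most one, and differentiates $f$ at most twice. Thus (2.4) gives

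$$\|PfP_j\|\le C_m\langle q\rangle^{4m}s^{-2m}(1+\hbar s)^{m+1}\le C_m'\langle q\rangle^{4m}s^{1-m},$$

where $q=0$ for polynomial $f$.

For the three neighboring intervals we use $\|f_\alpha P_j\|\le C(1+\hbar s)^{1/2}$ and $\|bP_j\|\le C(1+\hbar s)$. All moments of $|\nu|$ are finite, so (2.10) becomes the recurrence relation

$$t_j\le C(2^{-j}+\hbar)^{1/2}(t_{j-1}+t_j+t_{j+1})+C_m2^{-jm},\tag{2.11}$$

for every $m$, with the first constant independent of $m$.

Choose $j_0$ and $N$ so large that the coefficient in (2.11) is at most $2^{-m}/6$ for $j\ge j_0$. The finite number $S_R=\sup_j\min(2^{jm},R)\,t_j$ then satisfies

$$S_R\le\max\big(2^{j_0m},\ \tfrac12S_R+C_m\big).$$

Letting $R\to\infty$ shows that $t_j=O(2^{-jm})$. Since $m$ is arbitrary, summation over $j$ gives

$$\|T\psi\|\le C_m\|\Lambda_\lambda^{-m}\psi\|\qquad\text{whenever }\psi=1(G\ge0)\psi.\tag{2.12}$$

### D. The Fermi level

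It remains to locate the admissible values of $\lambda$. Sum the square of (2.12) over the eigenfunctions of $h$ with $G\ge0$, and use (2.3). The result is

$$N'-\operatorname{Tr}\Pi_\lambda\le CN\hbar\quad\text{(removal)},\qquad \operatorname{Tr}\Pi_\lambda-N'\le CN\hbar\quad\text{(addition)}.$$

By (2.5), for a sufficiently large $C_1$ the first inequality fails at $\lambda=\mu-C_1\hbar$ and the second fails at $\lambda=\mu+C_1\hbar$. These values are therefore inadmissible for removal from $N+1$ particles and for addition to $N-1$ particles, respectively. This means that

$$E(N+1)-E(N)>\mu-C_1\hbar,\qquad E(N)-E(N-1)<\mu+C_1\hbar.$$

For $N'=N$ we may now use (2.12) with $\lambda=\mu+C_1\hbar$ for removal and $\lambda=\mu-C_1\hbar$ for addition. Between $\mu$ and $\lambda$ the bound $\|T\|\le1$ suffices. Every $N$-particle ground state thus satisfies

$$\|a((1-\Pi)\psi)\Phi\|+\|a^\dagger(\Pi\psi)\Phi\|\le C_m\|\Lambda^{-m}\psi\|.\tag{2.13}$$

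## III. The density in the ground state

We now convert (2.13) into pointwise estimates and check that their orders cannot be improved.

### A. Particles and holes at given points

Let $\psi_i$ be real orthonormal eigenfunctions of $h$ with eigenvalues $\epsilon_i$. Write $a(x)=c_+(x)+c_-^\dagger(x)$, where

$$c_+(x)=\sum_{\epsilon_i>\mu}\psi_i(x)a(\psi_i),\qquad c_-(x)=\sum_{\epsilon_i\le\mu}\psi_i(x)a^\dagger(\psi_i).$$

Put $\zeta(x)=\Lambda^{-d-1}(x,x)$. Then, for any choice of signs,

$$\|c_\pm(x_1)\cdots c_\pm(x_l)\Phi\|\le C_l\prod_{i=1}^l\zeta(x_i)^{1/2}.\tag{3.1}$$

To see this, split each field into parts with $2^j\le\Lambda<2^{j+1}$. Each part annihilates or creates an orbital whose squared norm is at most $2^{(j+1)(d+1)}\zeta(x)$. All the parts anticommute, so the one with the largest $j$ can be moved next to $\Phi$. Estimate it by (2.13) and the others by their operator norms. This proves (3.1), because

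$$\sum_{j_1,\dots,j_l}2^{-m\max_i j_i}\,2^{(d+1)(j_1+\dots+j_l)/2}<\infty\qquad\text{for }m>l(d+1)/2.$$

The series converge uniformly in the points, so they represent the continuous kernels.

### B. The density and the density matrices

Use Wick's operator identity to put the product defining $\Gamma_k$ in normal order with respect to $c_\pm$. The only contraction that occurs is

$$\{c_-(y),c_-^\dagger(x)\}=\Pi(x,y)=O(N).$$

A term with $k-l$ contractions contains a normal-ordered product of $2l$ fields. Its expectation is a scalar product of two vectors of the form (3.1). By (2.3) the whole term is $O(N^k\hbar^l)$.

In particular,

$$|\Gamma_1(x,y)-\Pi(x,y)|\le C\sqrt{\zeta(x)\zeta(y)}\le CN\hbar.\tag{3.2}$$

The terms with $l=0$ add up to $\det[\Pi(x_i,y_j)]$. Together with (2.1), this proves (1.5).

The terms with $l=1$ are exactly the terms linear in $\Gamma_1-\Pi$ in the expansion of $\det[\Pi+(\Gamma_1-\Pi)]$. All remaining terms, both in that determinant and in $\Gamma_k$, are $O(N^k\hbar^2)$. This proves (1.6).

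For the density $n(x)=\Gamma_1(x,x)/N$ we obtain

$$\sup_x|n(x)-\rho_0(x)|\le CN^{-1/d}.\tag{3.3}$$

Keeping the factors $\zeta$ for $k=2$ gives

$$\Gamma_2(x,y;x,y)=N^2n(x)n(y)-|\Gamma_1(x,y)|^2+O\big(\zeta(x)\zeta(y)\big).\tag{3.4}$$

### C. Sharpness of the error terms

Both orders are already attained by the ideal gas in the three-dimensional isotropic oscillator.

For $L$ closed shells, $N_L=L(L+1)(L+2)/6$. If $L$ is odd, the orbitals of the next shell vanish at the origin. In oscillator units the central particle density is then the same for $L$ and $L+1$ shells, as Table 1 of [1] illustrates. In the units of (1.1), the two values of $n(0)$ have the ratio

$$\sqrt{N_{L+1}/N_L}=\sqrt{1+3/L}.$$

They cannot both be within $o(N^{-1/3})$ of $\rho_0(0)$.

For (1.6), take a half-filled shell with projector $P$ of even rank $M\asymp\hbar^{-2}$. The integral of $P(x,x)P(y,y)-P(x,y)^2$ is $M(M-1)$. By (2.2), this function is at least $c\hbar^{-4}$ at some points $x,y$.

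Split the shell into two orthogonal halves, the first containing $P(\cdot,x)$ and $P(\cdot,y)$. Superpose the two corresponding Slater ground states with equal weights. For $M\ge6$ there are no cross terms in $\Gamma_1$ or $\Gamma_2$, and at these points

$$\Gamma_2-\det\Gamma_1=\tfrac14\big[P(x,x)P(y,y)-P(x,y)^2\big]\ge cN^2\hbar^2.$$

## IV. The pair correlation function in the ground state

Here the preceding estimates are applied to the distribution of pair separations, normalized as in [1]:

$$g(r)=\frac1{N(N-1)}\Big\langle\sum_{i\ne j}\delta(r-x_i+x_j)\Big\rangle.$$

### A. A uniform expression

Define

$$\eta_r(x)=N^{-1}\Gamma_1(x+r/2,x-r/2)-\kappa(p_F(x),r/\hbar).$$

Then $\|\eta_r\|_2\le C\hbar$ uniformly in $r$. For the contribution of $\Gamma_1-\Pi$, this follows from (3.2) and

$$\int\zeta(x+r)\zeta(x)\,dx\le CN^2\hbar^2.$$

For the contribution of $\Pi$, use (2.1) when $|x|\le R_0$. For larger $x$, one of $x\pm r/2$ has length at least $|x|$, and (2.2) applies together with $|\Pi(y,z)|^2\le\Pi(y,y)\Pi(z,z)$.

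Integrating (3.4), and noting that $1/N\le\hbar^2$, gives

$$g(r)=\int n^2-\tfrac12\|n(\cdot+r)-n\|_2^2-\|\kappa(p_F,r/\hbar)+\eta_r\|_2^2+O(\hbar^2).$$

Since $n=\rho_0+\eta_0$, we arrive at

$$g(r)=\int n^2-\Theta(r)+O\big(\hbar\sqrt{\Theta(r)}+\hbar^2\big)\tag{4.1}$$

uniformly in $r\in\mathbb R^d$, where

$$\Theta(r)=\frac12\int\big[\rho_0(x+r)-\rho_0(x)\big]^2dx+\int\kappa\big(p_F(x),r/\hbar\big)^2dx.\tag{4.2}$$

The first term describes the finite size of the cloud, and the second the exchange hole.

### B. The most probable distance

Assume in addition that $\nabla U\ne0$ almost everywhere in $\{U<\mu\}$. This is automatic for real-analytic $V$ and $v$. Let $\mathsf M$ be the positive definite matrix $\int\nabla\rho_0\nabla\rho_0^{\,T}$, let $\mathcal M$ be its smallest eigenvalue, and put

$$\mathcal B=\frac1{\pi(2\pi)^d}\int p_F^{\,d-1}dx.$$

The first term of (4.2) is $\frac12r\cdot\mathsf Mr+o(|r|^2)$ as $r\to0$. For the second, the Bessel asymptotics give, for $p>0$ and $|u|\to\infty$,

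$$|u|^{d+1}\kappa(p,u)^2=\frac{p^{d-1}}{\pi(2\pi)^d}\Big[1+\cos\Big(2p|u|-\frac{(d+1)\pi}2\Big)+o(1)\Big],$$

with a bounded remainder. By the assumption on $\nabla U$, the distribution of $p_F$ over the cloud is absolutely continuous. Dominated convergence and the Riemann–Lebesgue lemma therefore yield

$$\int\kappa(p_F,u)^2dx\sim\mathcal B|u|^{-d-1}.$$

With $\varepsilon=\hbar^{(d+1)/(d+3)}$, it follows that

$$\varepsilon^{-2}\Theta(\varepsilon s)\to\tfrac12s\cdot\mathsf Ms+\mathcal B|s|^{-d-1}\tag{4.3}$$

locally uniformly for $s\ne0$.

The first integral in (4.2) is positive for $r\ne0$ and constant for large $|r|$. The second is always positive, because $p_F$ takes arbitrarily small positive values. Continuity and the asymptotics above then give

$$\Theta(r)\ge c\min(|r|^2,1)+c(1+|r|/\hbar)^{-d-1}\ge c'\varepsilon^2.\tag{4.4}$$

Consequently (4.1) has a uniformly small relative error:

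$$\int n^2-g(r)=\Theta(r)\big[1+O(\hbar^{2/(d+3)})\big].$$

By (4.3) and (4.4), any point $r_N$ where $g$ is maximal has $|r_N|/\varepsilon$ bounded away from zero and infinity. Every limit point of $r_N/\varepsilon$ minimizes the right side of (4.3). Hence

$$|r_N|=\big(1+o(1)\big)\left[\frac{(d+1)\mathcal B}{\mathcal M}\right]^{1/(d+3)}\hbar^{(d+1)/(d+3)}.\tag{4.5}$$

### C. The harmonic model

For the model of [1], take $d=3$ and $w=1$. Then $p_F^2=(R^2-|x|^2)_+$ with $R^2=2\cdot6^{1/3}$, and

$$\mathcal B=\frac{R^5}{15\pi^3},\qquad \mathcal M=\frac{2R^7}{105\pi^3}.$$

Equation (4.5) gives $|r_N|^6\sim14\hbar^4/R^2$. With the mass $m$ and the physical units restored,

$$|r_N|\sim7^{1/6}(6N)^{-1/18}\sqrt{\frac{\hbar}{mw}}.\tag{4.6}$$

This is the asymptotic law for the decrease observed in [1]. It holds for open as well as closed shells.

## V. Conclusion and Discussion

The density and the pair correlation function, found in [1] for closed shells with harmonic forces, have been obtained here for every ground state of a broad class of confined interacting gases. The same calculation gives all higher correlation functions. Up to the errors in (1.5), the interaction acts only through the self-consistent Fermi momentum. The exponent of the most probable distance is independent of both potentials, and its coefficient is determined by the Thomas–Fermi density.

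The essential step is (2.13). It controls each orbital separately, including orbitals concentrated near a point, and it needs neither a spectral gap nor a small coupling constant.

The results are asymptotic, so they do not replace the exact formulas of [1] at small $N$. The proof uses smooth potentials, the scaling (1.1), the stability condition (1.3) and $d\ge3$. Coulomb and contact interactions, lower dimensions and positive temperatures are not covered.

## Appendix A: Mathematical details for the one-particle problem

All estimates here are uniform over families of potentials with common bounds $|\partial^\beta U|\le C_\beta\langle x\rangle^{(2-|\beta|)_+}$ and $U\ge c|x|^2-C$. Two known results are used.

First, for $F\in C_c^\infty(\mathbb R)$, the Weyl symbol of $F(h)$ has an asymptotic expansion in powers of $\hbar$ in the Schwartz space [13]. Its leading term is $F(\xi^2/2+U)$, and every term vanishes where $\xi^2/2+U\notin\operatorname{supp}F$. Choosing $F(h)\ge\Pi_\lambda$ proves (2.2) and $\Pi_\lambda(x,x)\le CN$.

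Second, by Fujiwara's theorem [15] there is $t_0>0$ such that

$$e^{-ith/\hbar}(x,y)=(2\pi i\hbar t)^{-d/2}Ze^{iS/\hbar}\qquad(0<|t|\le t_0).\tag{A1}$$

Here $S$ is the classical action, $\Delta_xS-d/t$ is bounded, and $Z$ and its spatial derivatives are bounded uniformly in $\hbar$. By the Schrödinger equation, the derivative of $Z$ along the classical path is $\frac{i\hbar}2\Delta_xZ-\frac12(\Delta_xS-d/t)Z$. The initial condition then gives $Z=1+O(t)$.

*Proof of (2.3).* The Feynman–Kac formula bounds $e^{-\tau h}(x,y)$ by $e^{C\tau}$ times the free heat kernel. Thus $e^{-h}$ is bounded on $L^1$ and $L^\infty$, and has norm $O(\hbar^{-d/2})$ from $L^1$ to $L^2$. With (A1),

$$\big|(e^{-h}e^{-ith/\hbar}e^{-h})(x,x)\big|\le C\min\{\hbar^{-d},(\hbar|t|)^{-d/2}\}.$$

For $d\ge3$, the integral of the right side over $|t|\le t_0$ is $O(\hbar^{1-d})$.

Choose a nonnegative Schwartz function $\phi$ with $\phi\ge1$ on $[-1,1]$ and Fourier transform supported in $(-t_0,t_0)$. Fourier inversion bounds the diagonal of $e^{-2h}\phi((h-\lambda)/\hbar)$ by $C\hbar^{1-d}$. Every spectral window of width $\hbar$ in a bounded energy range therefore has diagonal $O(\hbar^{1-d})$. By (2.2), its trace has the same bound.

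For $E\ge1$, the heat kernel gives $\Pi_E(x,x)\le CE^{d/2}\hbar^{-d}$, and comparison with an oscillator gives $\operatorname{Tr}\Pi_E\le C(E/\hbar)^d$. Summing over windows of width $\hbar$ at bounded energies and over dyadic windows above them proves (2.3).

*Proof of (2.1).* Let $\theta(E)=1(E\ge0)$. Choose $\varrho\in C_c^\infty$ with $\hat\varrho(\tau)=1+O(\tau^d)$, and an even $\chi\in C_c^\infty(-t_0,t_0)$ equal to one near zero. Fourier inversion gives

$$\theta(E)=(\theta*\varrho)(E)+\frac1{2\pi i}\int\chi(t)\big[1-\hat\varrho(t/\hbar)\big]e^{itE/\hbar}\frac{dt}t+\mathcal R(E/\hbar).\tag{A2}$$

The remainder is the same integral with $1-\chi$ in place of $\chi$. It is bounded, and integration by parts gives $|\mathcal R(s)|\le C\langle s\rangle^{-d-1}$ uniformly in $\hbar$.

Fix $|x|,|y|\le R_0$, and let $\bar U$ be the average of $U$ on the segment joining them. We compare the kernels of (A2) at $E=\lambda-h$ and $E=\lambda-h_0$, where $h_0=-\hbar^2\Delta/2+\bar U$.

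Both remainders are $O(\hbar^{1-d})$ by Cauchy–Schwarz and the diagonal bound in (2.3), whose proof also applies to $h_0$.

In the first term, the functional calculus replaces $U$ by its midpoint value with error $O(\hbar^{1-d})$. That value differs from $\bar U$ by $O(|x-y|^2)$. The resulting change of the kernel is at most

$$C\hbar^{-d}|x-y|^2\langle(x-y)/\hbar\rangle^{-2}\le C\hbar^{2-d}.$$

For the middle term, expansion of the action about the straight path gives $S=|x-y|^2/2t-t\bar U+O(t^3)$. The difference of the kernels is thus at most

$$C\int_0^{t_0}\min\{1,(t/\hbar)^d\}\,(\hbar t)^{-d/2}\big[t+\min(1,t^3/\hbar)\big]\frac{dt}t\le C\hbar^{1-d}.$$

The contribution of $t$ is integrated directly. For the other one, bound the factor before the bracket by $\hbar^{3-d}(\hbar t)^{-3/2}$ and split the integral at $t=\hbar^{1/3}$.

This proves (2.1) with $\bar U$ in place of the midpoint value. For bounded $p$ and $d\ge3$, both $\kappa(p,u)$ and $\partial\kappa/\partial(p^2)$ are $O(|u|^{-1})$. Returning to the midpoint therefore costs $O(\hbar^{1-d}|x-y|)$.

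Finally, suppose $|x|>R_0$ or $|y|>R_0$. Then $\Pi_\lambda(x,y)$ is negligible by (2.2). For $R_0$ large, either the midpoint is classically forbidden or $|x-y|\ge1$. In both cases the main term of (2.1) is $O(\hbar^{1-d})$, which completes the proof.

## Appendix B: Mathematical details for the mean-field fluctuations

This appendix proves (2.7). Fix $N'$ with $|N'-N|\le1$. Let $\Pi'$ project on $N'$ lowest eigenfunctions of $h$, and let $e=\operatorname{Tr}h\Pi'=O(N)$.

*The upper bound.* By (2.5), $\Pi'$ and $\Pi$ are nested projectors below $\Pi_{\mu+1}$ whose ranks differ by $O(N\hbar)$. Equations (2.1), (2.2) and (2.4) give

$$\operatorname{Tr}f\Pi'=N\int f\rho_0+O\big(N\hbar\,\|f/\langle x\rangle\|_\infty\big).\tag{B1}$$

This holds uniformly for the families of Appendix A, with $\rho_0$ replaced by the normalized Thomas–Fermi density of the potential concerned.

In the Slater state $\Pi'$, each $\delta_\alpha$ has mean $O(\hbar)$ and variance at most $N^{-2}\operatorname{Tr}f_\alpha^2\Pi'\le C/N$. Hence

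$$E(N')\le e+CN\hbar^2.\tag{B2}$$

*The Hartree bound.* For $0\le\omega\le1$ with trace $N'$, put $z_\alpha=N^{-1}\operatorname{Tr}f_\alpha\omega-\int f_\alpha\rho_0$. We show that, for some $c_1>0$,

$$\operatorname{Tr}h\omega+NQ(z)\ge e+c_1N\|z\|^2-CN\hbar^2.\tag{B3}$$

Let $X=\operatorname{Tr}|x|^2\omega$. The confinement assumptions and $|\operatorname{Tr}x\omega|^2\le N'X$ show that the left side is at least $cX-CN$, while $N\|z\|^2\le C(X+N)$. This proves (B3) for small $c_1$ when $X/N$ exceeds a large constant. We may therefore assume $\|z\|\le C$.

For a probability density $\rho$, put $z_\alpha(\rho)=\int f_\alpha(\rho-\rho_0)$ and

$$\mathcal E_0(\rho)=c_d\int\big(\rho^{1+2/d}-\rho_0^{1+2/d}\big)+\int U(\rho-\rho_0)\ge0.$$

Condition (1.3) reads $\mathcal E_0(\rho)+Q(z(\rho))\ge c_0\|z(\rho)\|^2$. Choose $K$ so large that, for all $z,z'$,

$$c_0\|z'\|^2-Q(z')+K\|z'-z\|^2\ge\tfrac12c_0\|z\|^2-Q(z).\tag{B4}$$

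Let $\rho'$ minimize the convex, confining functional $\mathcal E_0(\rho)+K\|z(\rho)-z\|^2$, and set $z'=z(\rho')$. Comparison with $\rho_0$ gives $\|z'-z\|\le\|z\|\le C$. By convexity, $\rho'$ also minimizes $\mathcal E_0(\rho)+\int\varphi\rho$, where

$$\varphi=2K\int(z'-z)_\alpha f_\alpha\,d|\sigma|.$$

The potentials $U+t\varphi$, $0\le t\le1$, form a family as in Appendix A, and $|\varphi|\le C\|z'-z\|\langle x\rangle$.

The sum $e_t$ of the lowest $N'$ eigenvalues of $h+t\varphi$ is concave in $t$, and so is the corresponding Thomas–Fermi minimum. Almost everywhere, their derivatives are the respective averages of $\varphi$. Integrating (B1) over $t$ gives

$$e_1-e=N\Big[\mathcal E_0(\rho')+\int\varphi\rho'\Big]+O(N\hbar\|z'-z\|).$$

Since $\operatorname{Tr}(h+\varphi)\omega\ge e_1$,

$$\begin{aligned}\operatorname{Tr}h\omega-e&\ge N\big[\mathcal E_0(\rho')+2K\|z'-z\|^2\big]-CN\hbar\|z'-z\|\\&\ge N\big[\mathcal E_0(\rho')+K\|z'-z\|^2\big]-CN\hbar^2.\end{aligned}$$

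Together with (1.3) and (B4), this proves (B3).

*From averages to operators.* Define $\delta'$ by replacing $q$ in $\delta$ by a nearest point of $\hbar\mathbb Z^d$ if $|q|\le\hbar^{-1/d}$, and by zero otherwise. The $d$ harmonic components are left unchanged. The moment assumption gives $|\nu|(\{|q|>\hbar^{-1/d}\})\le C\hbar^2$, so that

$$\|\delta-\delta'\|^2\le C\hbar^2\Big(1+\frac1N\sum_j|x_j|^2\Big),\qquad \sum_j\int|\nabla_j\delta'_\alpha|^2\,d|\sigma|\le\frac CN.\tag{B5}$$

The vector $\delta'$ takes values in a subspace of $L^2(|\sigma|)$ of dimension $J\le CN/\hbar$. For $y$ in this subspace, introduce the symmetric functions

$$\chi_y=(N^2/2\pi)^{J/4}\exp\big(-N^2\|y-\delta'\|^2/4\big).$$

Gaussian integration gives

$$\int\chi_y^2\,dy=1,\qquad\int|\nabla\chi_y|^2dy\le CN,\qquad\int\|y-\delta'\|^2\chi_y^2\,dy=\frac J{N^2}\le C\hbar^2.\tag{B6}$$

The last step uses $d\ge3$. For any normalized state $\Psi$ of finite energy, the IMS localization formula [16] now yields

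$$\int\langle\chi_y\Psi,H\chi_y\Psi\rangle\,dy\le\langle\Psi,H\Psi\rangle+CN\hbar^2.$$

Let $z$ be the mean of $\delta$ in the normalized state proportional to $\chi_y\Psi$. The mean minimizes the mean square deviation, so in this state

$$\langle Q(\delta)-c_1D^2\rangle\ge Q(z)-c_1\|z\|^2-C\langle\|\delta-y\|^2\rangle.$$

Apply (B3) to its one-particle density matrix and integrate over $y$ with weight $\|\chi_y\Psi\|^2$. By (B5) and (B6),

$$H-e\ge c_1ND^2-C\hbar^2\Big(N+\sum_j|x_j|^2\Big).$$

Confinement gives $\sum_j|x_j|^2\le C(H-e)+CN$. Inserting this and then (B2), we obtain

$$ND^2\le C\big(H-E(N')\big)+CN\hbar^2,$$

which is (2.7).
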